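\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\arabic*)}}
\setlist[enumerate,2]{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG6}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\NS}{NS}
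\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}

\title[Dynamical degrees for the Kummer and OG6 types]{Dynamical degrees of birational automorphisms of projective manifolds of Kummer and OG6 type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the first dynamical degrees of the birational automorphisms of projective irreducible holomorphic symplectic manifolds of generalized Kummer type. Apart from $1$, they are exactly the Salem numbers of degree $2$ and $4$. In particular, the arithmetic restrictions that hold for abelian surfaces disappear in higher dimension. All of these numbers also occur for the deformation type OG6. For that type, we moreover decide which Salem numbers of degree $6$ occur, whenever the minimal polynomial takes an odd value at $1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
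\tableofcontents

\section{Introduction}

Let $X$ be a projective \emph{irreducible holomorphic symplectic} (IHS) manifold. A birational automorphism $f\in\Bir(X)$ is an isomorphism in codimension one, and it acts on $H^2(X,\Z)$ by an isometry $f^*$ of the Beauville--Bogomolov--Fujiki form. The spectral radius $\lambda(f)$ of $f^*$ is the \emph{first dynamical degree} of $f$. Since the N\'eron--Severi lattice is hyperbolic, $\lambda(f)$ is either $1$ or a Salem number whose degree is at most the Picard rank of $X$; see \cite{mc02,ogu09}. Here and below, quadratic units $\lambda>1$ of norm $1$ count as Salem numbers.

For a deformation type $\T$, we write $\D(\T)$ for the set of numbers $\lambda(f)>1$, where $X$ is projective of type $\T$ and $f\in\Bir(X)$. This paper concerns the following question.

\begin{problem}
For each of the four known series $\mathrm{K3}^{[n]}$, $\Kum_n$, OG6 and OG10, determine the Salem numbers that are dynamical degrees on a projective member of the series.
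\end{problem}

In dimension two, the question has a long history. Reschke \cite{res12,res17} answered it for complex tori and abelian surfaces. For nonprojective K3 surfaces, it comes down to the existence of isometries with given characteristic polynomial and signature, which is well understood \cite{gm02,bt20}. For projective K3 surfaces, the isometry must in addition preserve a chamber of the positive cone. McMullen \cite{mc16} gave a test for this condition and determined the least dynamical degree, and Brandhorst \cite{bra20} described the dynamical degrees up to taking powers.

In higher dimension, Amerik and Verbitsky \cite{av17} proved that $\D(\T)$ is nonempty when $b_2\geq5$. The minimum of $\D(\T)$ for the known types is computed in \cite{min26}. Bayer-Fluckiger, Muller and Sch\"utt \cite{bms26} determined the dynamical degrees whose minimal polynomial has degree $b_2$; these occur only on nonprojective manifolds. To our knowledge, the Problem was open for each of the four series.

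Our first result solves it for the Kummer series.

\begin{theo}[see Section~\ref{sec:kum}]\label{th:kum}
A real number $\lambda>1$ belongs to $\D(\Kum_n)$ for some $n\geq2$ if and only if it is a Salem number of degree $2$ or $4$. If $S$ is the minimal polynomial of such a number, one can take
\[
n=r^2\,|S(1)|-2\qquad\text{for any integer } r\geq 3.
\]
\end{theo}

This is in contrast with the case of surfaces. A quartic Salem number can occur on an abelian surface only if one of $|S(1)|$, $|S(-1)|$ and $|S(1)S(-1)|$ is a square \cite{res12,res17}. Arithmetic restrictions also persist in a fixed dimension: if $n+1$ is not a power of $2$, then infinitely many quartic Salem numbers are missing from $\D(\Kum_n)$ (Proposition~\ref{prop:fixed}).

For the type OG6, the Picard rank is at most $6$, and we prove the following.

\begin{theo}[see Sections~\ref{sec:og4} and~\ref{sec:og6}]\label{th:og}
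Let $\lambda$ be a Salem number with minimal polynomial $S$ of degree $d\leq6$, and let $t=\lambda+\lambda^{-1}$.
\begin{enumerate}
\item If $d\leq4$, then $\lambda\in\D(\OG)$.
\item If $d=6$ and $\lambda\in\D(\OG)$, then one of $|S(1)|$ and $|S(-1)|$ is a square or twice a square.
\item If $d=6$ and $S(1)$ is odd, then $\lambda\in\D(\OG)$ if and only if one of the following holds:
\begin{enumerate}
\item exactly one of $|S(1)|$ and $|S(-1)|$ is a square;
\item both are squares, and some prime ideal of $\Q(t)$ above a prime $p\equiv3\bmod 4$ divides $t(t^2-4)$ and does not split in $\Q(\lambda)$.
\end{enumerate}
\end{enumerate}
\end{theo}

As in McMullen's work \cite{mc16}, we obtain an invariant chamber by showing that no wall crosses the axis of the isometry. For the Kummer series, we first fix an isometry of the Mukai lattice and only then choose the Mukai vector. If this vector is long enough, an integrality argument excludes all crossing walls at once. For OG6, we exclude them by controlling the $2$-adic structure of the lattice.

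\begin{rem}
We do not settle the type OG6 for sextic Salem numbers with $S(1)$ even. There we only have the necessary condition of Theorem~\ref{th:og}(2). Moreover, the maps we construct are birational, and we do not claim that they are regular.
\end{rem}

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} collects the known results that we use. In Section~\ref{sec:approach}, we give a lattice criterion for a Salem number to be a dynamical degree. In Section~\ref{sec:constr}, we attach an isometry of a unimodular lattice to each Salem polynomial, and we describe how it changes under twisting. The theorems are proved in Section~\ref{sec:class}, which ends with examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and Salem numbers}
All bilinear forms are symmetric and nondegenerate. We write $y^2=(y,y)$, and direct sums are orthogonal. We denote by $U$ the hyperbolic plane lattice and by $\langle a_1,\dots,a_k\rangle$ a diagonal form. For an integral lattice $\Lambda$, we let $D_\Lambda=\Lambda^\vee/\Lambda$, and $D_f$ denotes the action of $f\in O(\Lambda)$ on it. The \emph{divisibility} of $\delta\in\Lambda$ is the positive generator of $(\delta,\Lambda)$, and $s_\delta$ is the reflection in $\delta$.

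The minimal polynomial $S$ of a Salem number $\lambda$ is reciprocal of even degree $d=2m$. Its roots other than $\lambda^{\pm1}$ lie on the unit circle, so $S(1)<0<S(-1)$. Throughout, we write
\[
S(x)=x^mR(x+x^{-1}),\qquad a=-S(1),\qquad b=S(-1).
\]
We set $E=\Q[x]/(S)$, $t=x+x^{-1}\in E$ and $K=\Q(t)$. Thus $E=K(\sqrt{t^2-4})$, and the nontrivial automorphism $y\mapsto\bar y$ of $E/K$ sends $x$ to $x^{-1}$.

\subsection{Equivariant Witt groups}\label{sec:witt}
By a \emph{space with isometry} we mean a rational bilinear space together with an isometry that preserves some full lattice.

For a prime $p$, let $\W_p$ be the Witt group of bilinear spaces over $\F_p$ with an isometry; see \cite[Section~3]{bt20}. It is the direct sum of groups $\W_p(\varphi)$, where $\varphi\in\F_p[x]$ runs over the monic irreducible polynomials whose roots are nonzero and stable under inversion. We need the following elements $\omega_\varphi\in\W_p(\varphi)$ of order~$2$.
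\begin{itemize}
\item If $\deg\varphi>1$, then $\W_p(\varphi)\cong\Z/2\Z$ records the parity of the length of a module, and $\omega_\varphi$ is its generator.
\item If $p$ is odd and $\varphi=x\mp1$, then $\W_p(\varphi)$ is the Witt group of $\F_p$, and $\omega_\varphi$ is the class of the anisotropic plane.
\end{itemize}

\begin{theo}[{\cite[Theorem~B]{bt20}}]\label{th:bt}
Let $(W,f)$ be a space with isometry. Then $W\otimes\Q_p$ contains an $f$-stable lattice $N$ with $pN^\vee\subseteq N\subseteq N^\vee$. The class $\partial_pW\in\W_p$ of $N^\vee/N$ does not depend on $N$ and is additive in $W$. It vanishes if and only if $W\otimes\Q_p$ contains an $f$-stable unimodular lattice.
\end{theo}

\begin{rem}\label{rem:hasse}
Let $p$ be odd. Two forms over $\Q_p$ with the same dimension and determinant but different Hasse invariants differ, in the Witt group of $\Q_p$, by $\langle1,-u,p,-up\rangle$, where $u$ is a nonsquare unit. If both carry the isometry $\varepsilon\id$ with $\varepsilon=\pm1$, then their classes $\partial_p$ differ by $\omega_{x-\varepsilon}$.
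\end{rem}

\subsection{Irreducible holomorphic symplectic manifolds}\label{sec:ihs}
From now on, $\T$ is $\Kum_n$ with $n\geq2$, or $\OG$. The second cohomology lattice $\Lambda_\T$ and the monodromy group are as follows, where $O^+$ consists of the isometries preserving the orientation of positive $3$-spaces.
\[
\begin{array}{c|c|c}
\T&\Lambda_\T&\Mon^2\\ \hline
\Kum_n&U^{\oplus3}\oplus\langle-2n-2\rangle&\{f\in O^+(\Lambda_\T): D_f=\det(f)\id\}\\
\OG&U^{\oplus3}\oplus\langle-2,-2\rangle&O^+(\Lambda_\T)
\end{array}
\]
For the monodromy groups, see \cite[Theorem~2.3]{mon16}, \cite{mar23} and \cite[Theorem~1.4]{mr21}.

Let $X$ be projective, with positive cone $C_X\subseteq H^{1,1}(X,\R)$. A \emph{prime exceptional divisor} on $X$ is a prime divisor of negative square.

\begin{theo}[{\cite[Theorems~1.6 and~6.18, Proposition~6.2]{mar11}}]\label{th:markman}
The reflection in a prime exceptional divisor is a monodromy operator. Let $W_X$ be the group generated by these reflections. The $W_X$-translates of their mirrors form a locally finite family of hyperplanes in $C_X$, called walls. The Hodge monodromy operators permute the resulting chambers, and $W_X$ does so transitively. A Hodge monodromy operator is induced by an element of\, $\Bir(X)$ if and only if it preserves the chamber containing the K\"ahler cone.
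\end{theo}

\begin{defin}\label{def:exc}
A primitive vector $\delta\in\Lambda_\T$ with $\delta^2<0$ is called \emph{exceptional} if
\begin{itemize}
\item $\T=\Kum_n$, and $s_\delta$ is an isometry of $\Lambda_\T$ acting by $-\id$ on $D_{\Lambda_\T}$; or
\item $\T=\OG$, and $\delta$ has divisibility $2$ and square $-2$ or $-4$.
\end{itemize}
\end{defin}

Every wall is of the form $\delta^\perp$ for an exceptional $\delta\in\NS(X)$. For $\Kum_n$, this follows from the table, because a reflection has determinant $-1$. For $\OG$, it is proved in \cite[Theorem~1.2 and Section~6]{mr21}.

Finally, let $f\in\Bir(X)$ have dynamical degree $\lambda>1$. On the transcendental lattice, $f^*$ has finite order and its minimal polynomial is irreducible. The space $\ker S(f^*)$ lies in $\NS(X)\otimes\Q$ and has signature $(1,d-1)$. Hence the characteristic polynomial of $f^*$ is the product of $S$ and of cyclotomic polynomials.

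\section{A lattice criterion}\label{sec:approach}

\begin{defin}\label{def:adm}
A decomposition $W=V\oplus A\oplus T$ of a space with isometry $(W,f)$ into $f$-stable subspaces is \emph{adapted to $\lambda$} if the following hold:
\begin{enumerate}
\item $V$ has signature $(1,d-1)$, and $f|_V$ has characteristic polynomial $S$;
\item $A$ is negative definite or zero;
\item $T$ has signature $(2,*)$, and either $f|_T=\pm\id$, or $\dim T=2$ and $\det(f|_T)=1$.
\end{enumerate}
We write $y_V$ and $y_A$ for the components of $y\in W$ in $V$ and $A$.
\end{defin}

The next statement is a variant of McMullen's positivity criterion \cite{mc16}.

\begin{propo}\label{prop:crit}
Let $f\in O(\Lambda_\T)$, and suppose that $\Lambda_\T\otimes\Q=V\oplus A\oplus T$ is adapted to $\lambda$. If $\T=\Kum_n$, suppose also that $D_f=\det(f)\id$. Assume that every exceptional vector $\delta\in V\oplus A$ satisfies
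\begin{equation}\label{eq:pos}
\delta_V^2\geq0,\qquad\text{and}\qquad f(\delta)=\delta\ \text{ if }\ \delta_V=0.
\end{equation}
Then $\lambda\in\D(\T)$.
\end{propo}

\begin{proof}
Choose $\sigma\in T\otimes\mathbb C$ with $\sigma^2=0$ and $(\sigma,\bar\sigma)>0$, and orthogonal to no nonzero vector of $T$. By Definition~\ref{def:adm}(3), it is an eigenvector of $f$. The period map is surjective \cite[Theorem~8.1]{huy99}, so we may identify $\Lambda_\T$ with $H^2(X,\Z)$ for a manifold $X$ of type $\T$ with $H^{2,0}(X)=\mathbb C\sigma$. Then $\NS(X)\otimes\Q=V\oplus A$ contains a vector of positive square. Hence $X$ is projective \cite[Theorem~3.11]{huy99}.

Let $e_\pm\in V\otimes\R$ be eigenvectors for $\lambda^{\pm1}$. They are isotropic, and we choose their signs so that $(e_+,e_-)>0$ and $y_0=e_++e_-\in C_X$. The segment $\Gamma$ from $y_0$ to $f(y_0)$ consists of positive combinations of $e_+$ and $e_-$, so it lies in $C_X$. Thus $f$ is a Hodge isometry preserving $C_X$. It follows that $f\in O^+(\Lambda_\T)$, and therefore that $f$ is a monodromy operator.

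Let $\delta^\perp$ be a wall with $\delta_V\neq0$. As $S$ is irreducible, $\delta_V$ generates $V$ over $\Q[f]$, so both numbers $(\delta,e_\pm)$ are nonzero. The orthogonal complement of $e_+$ and $e_-$ in $V\otimes\R$ is negative definite or zero, whence
\[
\frac{2(\delta,e_+)(\delta,e_-)}{(e_+,e_-)}\geq\delta_V^2\geq0 .
\]
So $(\delta,e_+)$ and $(\delta,e_-)$ have the same sign, and $\delta^\perp$ does not meet $\Gamma$.

By \eqref{eq:pos}, the finitely many walls meeting $\Gamma$ are therefore defined by vectors of the fixed space $A^f$, and they contain $\Gamma$. Choose $u\in A^f\otimes\R$ on none of these walls, taking $u=0$ if there are none. If $u$ is small enough, the segment $\Gamma+u$ meets no wall at all. It joins $y_0+u$ to $f(y_0+u)$, so $f$ preserves a chamber. By Theorem~\ref{th:markman}, a $W_X$-conjugate of $f$ is induced by a birational automorphism of $X$. Its spectral radius is $\lambda$.
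\end{proof}

For $\OG$, we check \eqref{eq:pos} in two ways.

\begin{lem}\label{lem:torus}
Let $g\in O(U^{\oplus3})$, and suppose that $U^{\oplus3}\otimes\Q$ has a decomposition adapted to $\lambda$. Then $\lambda\in\D(\OG)$.
\end{lem}

\begin{proof}
Let $f=g\oplus\id$ on $U^{\oplus3}\oplus\langle-2,-2\rangle$, and add the span of the second summand to $A$. An exceptional vector $\delta\in V\oplus A$ has divisibility $2$. It can thus be written $\delta=2y+z$ with $y\in U^{\oplus3}$ and $z\in\langle-2,-2\rangle$. We have $4y^2=\delta^2-z^2\geq-4$ and $y^2$ is even, so $y^2\geq0$. Hence $\delta_V^2=4(y^2-y_A^2)\geq0$. If $\delta_V=0$, then $y\in A$ and so $y=0$. In that case $\delta=z$ is fixed by $f$. Proposition~\ref{prop:crit} applies.
\end{proof}

\begin{lem}\label{lem:odd}
Let $(W,f)$ be a space with isometry of signature $(3,5)$, with a decomposition $V\oplus A\oplus T$ adapted to $\lambda$. Assume that
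\begin{enumerate}
\item $\partial_pW=0$ for every odd prime $p$;
\item $W\otimes\Q_2$ contains a full $f$-stable lattice $N\oplus J$, where $N$ is even unimodular, $J$ is odd unimodular, and $V\oplus A\subseteq N\otimes\Q_2$.
\end{enumerate}
Then $\lambda\in\D(\OG)$.
\end{lem}

\begin{proof}
Start with any full $f$-stable lattice in $W$. By Theorem~\ref{th:bt}, we can modify it at finitely many primes to get an $f$-stable unimodular lattice $I$ with $I\otimes\Z_2=N\oplus J$. This lattice is odd of signature $(3,5)$, so $I\cong U^{\oplus3}\oplus\langle-1,-1\rangle$. Its even sublattice $\Lambda$ is $f$-stable and isometric to $\Lambda_{\OG}$.

The unimodular lattice $N$ is an orthogonal summand of $\Lambda\otimes\Z_2$. A primitive vector of $\Lambda$ lying in $V\oplus A$ is primitive in $N$, so it has odd divisibility. Thus $V\oplus A$ contains no exceptional vector, and Proposition~\ref{prop:crit} applies.
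\end{proof}

\section{Constructing and twisting isometries}\label{sec:constr}

\subsection{A reference lattice}
The following is an instance of the classical residue pairing on the quotient of a polynomial ring. We include the proof because we need the signs.

\begin{lem}\label{lem:ref}
The lattice $L=U^{\oplus(m+1)}$ has an isometry $g_0$ with characteristic polynomial $(x^2-1)S(x)$, whose primitive eigenvectors $w_+$ and $w_-$ for $1$ and $-1$ satisfy
\[
w_+^2=2a,\qquad w_-^2=(-1)^m\,2b.
\]
\end{lem}

\begin{proof}
Let $F=(x^2-1)S$ and $L=\Z[x^{\pm1}]/(F)$. Any $2m+2$ consecutive powers of $x$ form a basis of $L$, and $x\mapsto x^{-1}$ induces an involution $y\mapsto\bar y$. Define a linear form $\ell\colon L\to\Z$ by
\[
\ell(x^j)=0\quad(|j|\leq m),\qquad \ell(x^{m+1})=1.
\]
Since $F(0)=-1$, the relation $x^{-m-1}F=0$ gives $\ell(x^{-m-1})=1$. Hence $\ell(\bar y)=\ell(y)$ for all $y$. So $(y,z)=-\ell(y\bar z)$ is a symmetric form, and multiplication by $x$ is an isometry $g_0$.

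The span of $1,\dots,x^m$ and the span of $x^{m+1},\dots,x^{2m+1}$ are totally isotropic. The pairing between them is triangular with diagonal entries $-1$. Therefore $L\cong U^{\oplus(m+1)}$.

The vectors $w_\pm=(x\pm1)S$ are primitive and satisfy $xw_\pm=\pm w_\pm$. They are monic polynomials of degree $2m+1$, so $\ell(x^{-m}w_\pm)=1$ and $\ell(w_\pm)=(\pm1)^m$. It follows that $(w_\pm,y)=-(\pm1)^m\,y(\pm1)$ for all $y\in L$. Taking $y=w_\pm$ gives the stated values.
\end{proof}

We write $V^0=\ker S(g_0)\subseteq L\otimes\Q$. Its signature is $(1,1)$, $(1,3)$ and $(3,3)$ for $d=2$, $4$ and $6$, respectively.

\subsection{Twists of hermitian lines}\label{sec:twist}
A space with isometry $V$ with characteristic polynomial $S$ is isomorphic to $E$, equipped with multiplication by $x$ and the form $\Tr_{E/\Q}(\beta y\bar z)$ for some $\beta\in K^\times$. The completions of $V$ are direct sums of pieces $V_\p$ indexed by the places $\p$ of $K$. The piece $V_\p$ depends only on the class of $\beta$ modulo norms from $E_\p=E\otimes_KK_\p$.

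For $c\in K^\times$, let $\Sigma$ be the set of places at which $c$ is not a norm. It is finite, has even cardinality, and consists of places that do not split in $E$. Every set with these properties occurs \cite[71:18 and 71:19]{om}. We call the space defined by $c\beta$ the \emph{twist of\, $V$ at $\Sigma$}. At a nonsplit real place, $V_\p$ is a definite plane, and twisting reverses its sign.

For a nonsplit finite place $\p$ above $p$, let $\varphi_\p\in\F_p[x]$ be the minimal polynomial of the image of $x$ in the residue field of $E_\p$. The next computation is essentially contained in \cite[Section~6]{bt20}.

\begin{lem}\label{lem:twist}
Let $\p$ be a nonsplit place above $p$, and suppose that $p$ or $S(1)$ is odd. Then twisting $V_\p$ by a nonnorm changes $\partial_pV$ by $\omega_{\varphi_\p}$.
\end{lem}

\begin{proof}
Let $\mathfrak P$ be the maximal ideal of $E_\p$ and $\mathfrak D$ its different over $\Q_p$. Let $\kappa\supseteq\kappa_0$ be the residue fields of $E_\p$ and $K_\p$, and let $\xi\in\kappa$ be the image of $x$. The dual of the lattice $\mathfrak P^j$ is $\beta^{-1}\mathfrak D^{-1}\mathfrak P^{-j}$. So $V_\p$ contributes zero to $\partial_pV$ if $\val_{\mathfrak P}(\beta\mathfrak D)$ is even. Otherwise it contributes $\kappa$, with multiplication by $\xi$ and the form $\Tr_{\kappa/\F_p}(\gamma y\bar z)$ for some $\gamma\in\kappa_0^\times$.

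Suppose that $\p$ is inert. Nonnorms have odd valuation, so twisting exchanges these two cases. If $\xi\neq\pm1$, then $\bar\xi=\xi^{-1}\neq\xi$, so $\F_p(\xi)\not\subseteq\kappa_0$. Then $[\kappa:\F_p(\xi)]$ is odd, and $\kappa$ has class $\omega_{\varphi_\p}$. If $\xi=\pm1$, then $p$ is odd by our hypothesis. With $q=|\kappa_0|$, the quadratic form on $\kappa$ has $1+(q/p-1)(q+1)<q^2/p$ zeros. It has even dimension and is not hyperbolic, so its class is again $\omega_{\varphi_\p}$.

Suppose that $\p$ is ramified. Then $\xi=\pm1$, so $p$ is odd, and $\val_{\mathfrak P}(\beta\mathfrak D)$ is odd for every $\beta$. A unit whose residue is a nonsquare is a nonnorm. Twisting by it multiplies the determinant of the form on $\kappa$ by the norm to $\F_p$ of that residue, which is a nonsquare. Hence the class changes by $\omega_{\varphi_\p}$.
\end{proof}

Let $V$ be the twist of $V^0$ at $\Sigma$. Since $L$ is unimodular, we obtain
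\begin{equation}\label{eq:res}
\partial_pV=-\partial_p(\Q w_+)-\partial_p(\Q w_-)+\sum_{\p\in\Sigma,\ \p\mid p}\omega_{\varphi_\p}
\end{equation}
whenever $p$ or $S(1)$ is odd.

\begin{coro}\label{cor:parity}
Let $p$ be an odd prime and $\varepsilon=\pm1$.
\begin{enumerate}
\item For any space with isometry $V$ with characteristic polynomial $S$, the component of $\partial_pV$ in $\W_p(x-\varepsilon)$ has dimension congruent to $\val_p S(\varepsilon)$ modulo $2$.
\item If $\val_pS(\varepsilon)$ is odd, then there is a nonsplit place $\p\mid p$ with $\varphi_\p=x-\varepsilon$.
\end{enumerate}
\end{coro}

\begin{proof}
The first assertion follows from \eqref{eq:res} and Lemma~\ref{lem:ref}. For the second, $t-2\varepsilon$ has norm $\pm S(\varepsilon)$, so it has odd valuation at some $\p\mid p$. There $t+2\varepsilon$ is a unit, so $\p$ ramifies in $E=K(\sqrt{t^2-4})$. Moreover $(x-\varepsilon)^2=x(t-2\varepsilon)$, which shows that $\varphi_\p=x-\varepsilon$.
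\end{proof}

\section{Classification results}\label{sec:class}

In this section, $e,e'$ is the standard isotropic basis of $U$, and $\iota\in O(U)$ is given by $\iota(e)=-e'$ and $\iota(e')=-e$. It fixes the vector $k=e-e'$ of square $-2$, and it negates the vector $e+e'$ of square $2$.

\subsection{The Kummer series}\label{sec:kum}
Let $M=U^{\oplus4}$ be the Mukai lattice, and let $v\in M$ be primitive with $v^2=2n+2$. Then $v^\perp\cong\Lambda_{\Kum_n}$. An isometry $f$ of $v^\perp$ with $D_f=\pm\id$ extends to the isometry of $M$ sending $v$ to $\pm v$; see \cite[Corollary~1.5.2]{nik79}.

\begin{proof}[Proof of Theorem~\ref{th:kum}]
A manifold of type $\Kum_n$ has Picard rank at most $5$, so the condition is necessary.

Conversely, let $\lambda$ be a Salem number of degree $d\in\{2,4\}$. With $(L,g_0)$ as in Lemma~\ref{lem:ref}, we put
\[
(M,g)=\begin{cases}(L\oplus U,\ g_0\oplus\iota)&\text{if } d=4,\\
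(L\oplus U\oplus U,\ g_0\oplus\iota\oplus(-\id))&\text{if } d=2.\end{cases}
\]
In both cases $M\cong U^{\oplus4}$ and $\det g=1$. The invariant sublattice of $g$ is
\[
M_+=\Z w_+\oplus\Z k\cong\langle2a,-2\rangle .
\]
The space $T=\ker(g+\id)\otimes\Q$ has signature $(2,0)$ if $d=4$, and $(2,2)$ if $d=2$.

Let $r\geq3$ and $v=rw_++k$. This vector is primitive, and $v^2=2n+2$ for $n=ar^2-2$. Note that
\begin{equation}\label{eq:long}
n+1\geq 9a-1>4a .
\end{equation}
The restriction $f$ of $g$ to $\Lambda=v^\perp$ has determinant $1$ and acts trivially on $D_\Lambda$. Let $A$ be the orthogonal complement of $v$ in $M_+\otimes\Q$. It is a negative line on which $f$ is the identity. With $V=V^0$, the decomposition $\Lambda\otimes\Q=V\oplus A\oplus T$ is adapted to $\lambda$. By Proposition~\ref{prop:crit}, it remains to show that $\delta_V^2\geq0$ for every exceptional vector $\delta=\delta_V+\delta_A$.

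Put $\tau=\delta_A^2/\delta^2\geq0$. Then $\delta_V^2=(1-\tau)\delta^2$, so we have to prove that $\tau\geq1$. Since $s_\delta$ acts by $-\id$ on $D_\Lambda$, the product $\rho=s_vs_\delta$ is an isometry of $M$. Let $P$ be the endomorphism of $M_+\otimes\Q$ obtained by applying $\id-\rho$ and then projecting orthogonally to $M_+\otimes\Q$. Explicitly,
\[
P(y)=\frac{2(y,v)}{v^2}\,v+\frac{2(y,\delta_A)}{\delta^2}\,\delta_A .
\]
Thus $P$ acts by $2$ on $\Q v$ and by $2\tau$ on $A$.

For $y,z\in M_+$, the number $(Py,z)=(y-\rho y,z)$ is an integer. Hence $P(M_+)\subseteq M_+^\vee\subseteq\frac1{2a}M_+$, and $2aP$ preserves $M_+$. In particular, its rational eigenvalue $4a\tau$ is an integer. So the endomorphism
\[
2aP-4a\tau\id\colon\ y\longmapsto 4a(1-\tau)\,\frac{(y,v)}{2n+2}\,v
\]
preserves $M_+$ as well. We evaluate it at $y=k$, for which $(k,v)=-2$. As $v$ is primitive, $n+1$ divides the integer $4a(1-\tau)$. This integer is at most $4a$, so by \eqref{eq:long} it is not positive. Therefore $\tau\geq1$.
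\end{proof}

\begin{propo}\label{prop:fixed}
If $n+1$ is not a power of\, $2$, then infinitely many Salem numbers of degree $4$ do not belong to $\D(\Kum_n)$.
\end{propo}

\begin{proof}
Let $p$ be an odd prime dividing $n+1$. Choose primes $a,b>3$ that are nonsquares modulo $p$, with $a\equiv1$ and $b\equiv3\bmod4$. There are infinitely many such pairs. Let $R\in\Z[t]$ be the monic quadratic polynomial with $R(2)=-a$ and $R(-2)=b$. It has one root in $(-2,2)$ and one root greater than $2$. It is irreducible, since a root in $\{-1,0,1\}$ would make $ab$ divisible by $2$ or $3$. So $R$ defines a quartic Salem number $\lambda$.

Suppose that $\lambda=\lambda(f)$ for some $f\in\Bir(X)$, with $X$ projective of type $\Kum_n$. Identify $H^2(X,\Z)$ with $v^\perp\subseteq M$, and extend $f^*$ to $g\in O(M)$. By the description of the monodromy group, $\det g=1$. The characteristic polynomial of $g$ is $SC$, where $C$ is a product of cyclotomic polynomials and has degree $4$. The roots $1$ and $-1$ of $C$ have even multiplicity, and one of them occurs because $gv=\pm v$. So a nonzero value $C(\pm1)$ has no prime factor greater than $3$. On the other hand, $M$ is unimodular, so Corollary~\ref{cor:parity}(1) gives $a\mid C(1)$ and $b\mid C(-1)$. Hence $C=(x^2-1)^2$.

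One of the two eigenlattices for $\pm1$ is the transcendental lattice of $X$. The other one, $M_\varepsilon=\ker(g-\varepsilon\id)$, contains $v$ and has signature $(1,1)$. By Corollary~\ref{cor:parity}(1), the valuations of $\det M_\varepsilon$ and $S(\varepsilon)$ have the same parity at each odd prime.

Since $S(1)$ is odd, $\ker(g^2-\id)$ is unimodular over $\Z_2$. So $M_\varepsilon$ is $2$-elementary at $2$, and $\val_2\det M_\varepsilon\leq2$. An even binary lattice has determinant $0$ or $3$ modulo $4$, so this valuation is even. Thus $-\det M_\varepsilon$ is $|S(\varepsilon)|$ times a square.

Finally, $M_\varepsilon$ is unimodular at $p$, because $p\nmid2S(\varepsilon)$. Its reduction modulo $p$ contains the nonzero isotropic vector $v$. Hence $|S(\varepsilon)|$ is a square modulo $p$, which contradicts the choice of $a$ and $b$.
\end{proof}

\subsection{The type OG6 in degrees 2 and 4}\label{sec:og4}

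\begin{proof}[Proof of Theorem~\ref{th:og}\,(1)]
Let $d=2$, and let $g=g_0\oplus(-\iota)$ act on $L\oplus U\cong U^{\oplus3}$. Its eigenspace for $1$ is $T\cong\langle2a,2\rangle$, and its eigenspace for $-1$ is $A\cong\langle-2b,-2\rangle$. Lemma~\ref{lem:torus} applies.

Now let $d=4$. We distinguish two cases.

\smallskip
\emph{Case 1: each of $a$ and $b$ is a square or twice a square.} We use the construction of isometries for complex tori; compare \cite{res12}. If $\gamma\in\mathrm{SL}_4(\Z)$ has characteristic polynomial $x^4-\alpha x^3+\mu x^2-\alpha'x+1$, then $\wedge^2\gamma$ has characteristic polynomial $x^3Q(x+x^{-1})$, where
\[
Q(t)=t^3-\mu t^2+(\alpha\alpha'-4)t-(\alpha^2+\alpha'^2-4\mu),\qquad Q(\pm2)=-(\alpha\mp\alpha')^2 .
\]
Every monic cubic $Q\in\Z[t]$ for which $-Q(2)$ and $-Q(-2)$ are squares arises in this way. Indeed, these two squares have the same parity, and $Q$ is determined by $\mu$ and $Q(\pm2)$.

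We apply this to $Q=(t-c)R(t)$. We take $c=2$ if $b$ is a square, $c=-2$ if $a$ is a square and $b$ is not, and $c=0$ otherwise. This gives an isometry $g$ of $\wedge^2\Z^4\cong U^{\oplus3}$ with characteristic polynomial $(x^2-cx+1)S(x)$. The space $V=\ker S(g)$ has signature $(1,3)$ or $(3,1)$. Changing the sign of the form if necessary, we may assume the former. Then $T=V^\perp$ is a positive plane with $\det(g|_T)=1$, and Lemma~\ref{lem:torus} applies.

\smallskip
\emph{Case 2: $\val_pS(\varepsilon)$ is odd for some odd prime $p$ and some $\varepsilon=\pm1$.} Let $L'$ be the lattice $L$ with the opposite form. In $L'$, both $w_\pm$ have negative square, and $\ker S(g_0)$ has signature $(3,1)$. Let $\p$ be as in Corollary~\ref{cor:parity}(2). Let $V$ be the twist of this space at $\p$ and at the nonsplit real place of $K$. It has signature $(1,3)$. Put $A=\Q w_{-\varepsilon}\subseteq L'\otimes\Q$.

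The ternary space $\Q w_\varepsilon\oplus\langle1,1\rangle$ has signature $(2,1)$. There is a rational space $T$ with the same signature and determinant whose Hasse invariants differ from those of this space exactly at $2$ and $p$; see \cite[Chapter~IV, \S3.3]{ser}. We equip $T$ with the isometry $\varepsilon\id$. Then $W=V\oplus A\oplus T$ has signature $(3,5)$, and this decomposition is adapted to $\lambda$.

We compare $W$ with the unimodular lattice $L'\oplus\langle1,1\rangle$, equipped with $g_0\oplus\varepsilon\id$. At an odd prime other than $p$, the two spaces are isomorphic. At $p$, the two modifications each change $\partial_p$ by $\omega_{x-\varepsilon}$, by Lemma~\ref{lem:twist} and Remark~\ref{rem:hasse}. So $\partial_qW=0$ for every odd prime $q$.

Over $\Q_2$, the forms $\langle1,1\rangle$ and $\langle-1,-1\rangle$ have the same determinant and different Hasse invariants. Hence $T\otimes\Q_2\cong\Q_2w_\varepsilon\oplus\langle-1,-1\rangle$. Lemma~\ref{lem:odd} now applies with $N=L'\otimes\Z_2$ and $J=\langle-1,-1\rangle$.
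\end{proof}

\subsection{The type OG6 in degree 6}\label{sec:og6}
Let $d=6$. In this case $w_\varepsilon^2=2\varepsilon|S(\varepsilon)|$, and $V^0$ has determinant $-ab$ modulo squares, as do all its twists. The field $K$ has two nonsplit real places. As $V^0$ has signature $(3,3)$, it is positive definite at exactly one of them, which we call $\infty_1$. Thus the twists of signature $(1,5)$ are those at the sets
\begin{equation}\label{eq:sigma}
\Sigma=\{\infty_1\}\cup\Sigma_0,
\end{equation}
where $\Sigma_0$ consists of an odd number of nonsplit finite places.

\begin{proof}[Proof of Theorem~\ref{th:og}\,(2) and of necessity in (3)]
Suppose that $\lambda=\lambda(f)$ on a projective manifold $X$ of type $\OG$. Then $H^2(X,\Q)=V\oplus T$, where $V=\ker S(f^*)$ has signature $(1,5)$ and $T$ is the transcendental plane. On $T$, the isometry $f^*$ has characteristic polynomial $C=x^2-cx+1$ for an integer $c$ with $|c|\leq2$.

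The discriminant group of $\Lambda_{\OG}$ has exactly one nonzero element of integral square. So $\Lambda_{\OG}$ has a unique unimodular overlattice $I$, which is odd and is preserved by $f^*$. Hence
\begin{equation}\label{eq:sum}
\partial_pV+\partial_pT=0\qquad\text{for all primes } p.
\end{equation}
For each value of $c$, there is a sign $\varepsilon$ with $C(\varepsilon)\in\{1,2,4\}$. For $p$ odd, $\partial_pT$ then has no component in $\W_p(x-\varepsilon)$. By Corollary~\ref{cor:parity}(1), $\val_pS(\varepsilon)$ is even for all odd $p$. This proves (2).

Assume now that $S(1)$ is odd, so that $S(-1)$ is odd too. By (2), one of $a$ and $b$ is a square. We suppose that both are squares, and we prove condition (b).

The class of the characteristic vectors of $I$ is a nonzero element of $I/2I$ fixed by $f^*$. So $S(1)C(1)$ is even, which gives $c\in\{0,\pm2\}$. Write $V$ as the twist of $V^0$ at a set \eqref{eq:sigma}. Since $\Sigma_0$ has odd cardinality, there is a pair $(p,\varphi)$ such that the number of $\p\in\Sigma_0$ above $p$ with $\varphi_\p=\varphi$ is odd. If $p=2$, then $\varphi\neq x+1$, because $S(1)$ is odd. If $p$ is odd, then $\partial_p(\Q w_\pm)=0$, because $a$ and $b$ are squares. In both cases, \eqref{eq:res} and \eqref{eq:sum} show that $\partial_pT$ has component $\omega_\varphi\neq0$ in $\W_p(\varphi)$.

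In particular, $\varphi$ divides $C$ modulo $p$. This rules out $p=2$. It also shows that the places $\p$ just counted divide $t-c$, and hence $t(t^2-4)$. It remains to see that $p\equiv3\bmod4$.

If $c=0$, then $\varphi$ is an irreducible factor of $x^2+1$ whose roots are stable under inversion. So $x^2+1$ is irreducible modulo $p$, as required. If $c=\pm2$, we use that $\det I=-1$ and that $\det V=-ab$ modulo squares. Then $\det T$ is a square, so $T\cong\langle u,u\rangle$ for some $u\in\Q^\times$. The class $\partial_pT$ is therefore either zero or of the form $\langle u',u'\rangle$ with $u'\in\F_p^\times$. It is nonzero, so $-1$ is not a square modulo $p$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{th:og}\,(3)]
In each case, we choose a nonsplit place $\p$ above an odd prime $p$, and we let $V$ be the twist of $V^0$ at $\{\infty_1,\p\}$. The polynomials $S$ and $x^2-1$ are coprime modulo $2$. So $N=\ker S(g_0)\subseteq L\otimes\Z_2$ is an orthogonal summand, and hence an even unimodular lattice in $V^0\otimes\Q_2\cong V\otimes\Q_2$.

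We apply Lemma~\ref{lem:odd} with $A=0$. It suffices to find a positive plane $T$, with a rotation of finite order, such that $\partial_qV+\partial_qT=0$ for all odd primes $q$ and $T\otimes\Q_2$ contains a stable odd unimodular lattice.

\smallskip
Suppose that (b) holds, and let $\p$ be the prime ideal given there. It divides $t-c$ for some $c\in\{0,\pm2\}$. By \eqref{eq:res}, we have $\partial_pV=\omega_{\varphi_\p}$, and $\partial_qV=0$ for the other odd primes $q$. Let $T$ be spanned by the lattice $\langle p,p\rangle$, equipped with a rotation of trace $c$. This lattice is unimodular away from $p$ and odd at $2$. Its discriminant group at $p$ is an anisotropic plane, since $p\equiv3\bmod4$, and it is a simple module if $c=0$. So $\partial_pT=\omega_{\varphi_\p}$, and $T$ has the required properties.

\smallskip
Suppose that (a) holds, and let $\varepsilon$ be the sign for which $s=|S(\varepsilon)|$ is not a square. As $R(2)\equiv R(-2)\bmod4$ and $|S(-\varepsilon)|$ is an odd square, we have $s\equiv1\bmod4$. Choose $p$ with $\val_p s$ odd, and choose $\p$ as in Corollary~\ref{cor:parity}(2).

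The places $2$, $p$ and $\infty$ do not split in $\Q(\sqrt{-s})$. So there is a number $u\in\Q^\times$ that fails to be a local norm from this field exactly at $\{2,p\}$ if $\varepsilon=1$, and exactly at $\{\infty,p\}$ if $\varepsilon=-1$. Consider the planes
\[
T^0=\langle2\varepsilon s,\,2\varepsilon\rangle\qquad\text{and}\qquad T=\langle2\varepsilon us,\,2\varepsilon u\rangle,
\]
both with the isometry $\varepsilon\id$. The plane $T$ is positive definite. For $q$ odd, we have $\partial_qT^0=\partial_q(\Q w_\varepsilon)$ and $\partial_q(\Q w_{-\varepsilon})=0$. The planes $T$ and $T^0$ are isometric at the odd primes $q\neq p$. At $p$, Remark~\ref{rem:hasse} gives $\partial_pT=\partial_pT^0+\omega_{x-\varepsilon}$. By \eqref{eq:res}, it follows that $\partial_qV+\partial_qT=0$ for all odd $q$.

Finally, the norm $1+s$ has $2$-adic valuation $1$. Hence $T\otimes\Q_2\cong\langle u's,u'\rangle$ for some unit $u'\in\Z_2^\times$, and this diagonal lattice is odd and unimodular.
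\end{proof}

\subsection{Examples}

\begin{ex}
The polynomial $S=x^4-2x^3-2x+1$ defines the Salem number $\lambda=2.2966\ldots$, and $(a,b)=(2,6)$. None of $a$, $b$ and $ab$ is a square, so $\lambda$ does not occur on an abelian surface. By Theorems~\ref{th:kum} and~\ref{th:og}, it belongs to $\D(\Kum_{16})$ and to $\D(\OG)$.
\end{ex}

\begin{ex}
The sextic Salem numbers with $a=b=1$ are those defined by
\[
R(t)=(t^2-4)(t-j)-1,\qquad j\geq0.
\]
For these, $t^2-4$ is a unit and the ideal $(t)$ has norm $|4j-1|$. If $j\geq1$, then some prime ideal dividing $t$ has norm congruent to $3$ modulo $4$. Such a prime is inert in $E$, so the Salem number belongs to $\D(\OG)$. If $j=0$, then $t$ is a unit. So exactly one member of this family does not occur, namely the least sextic Salem number $1.4012\ldots$

The next sextic Salem number is the root $1.5061\ldots$ of $x^6-x^5-x^3-x+1$. It has $(a,b)=(1,5)$, so it does occur; compare \cite[Theorem~4.1]{min26}.
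\end{ex}

\end{document}
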